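# Integrability of plurisubharmonic functions for Monge–Ampère measures with Hölder potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be an $\alpha$-Hölder continuous plurisubharmonic function in $\mathbb C^n$, $0<\alpha\le 1$, and let $\varphi$ be plurisubharmonic. We prove that if $e^{-2\varphi}$ is locally Lebesgue integrable, then $e^{-\alpha\varphi}$ is locally integrable for $(dd^cu)^n$. The factor $\alpha$ cannot be improved for any singularity $\varphi$. In particular, the best constant in Skoda's theorem for these measures is $\alpha$ in every dimension.

## Introduction

Fix $0<\alpha\le1$. For a continuous plurisubharmonic (psh) function $u$ put $\mu_u:=(dd^cu)^n$, and let $V$ be the Lebesgue measure. Given a psh function $\varphi\not\equiv-\infty$ near $x\in\mathbb C^n$, the integrability problem for Monge–Ampère measures with Hölder potentials asks for the value of
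$$c_\alpha(\varphi,x):=\sup\{c>0:\ e^{-c\varphi}\in L^1(\mu_u)\text{ near }x\text{ for every }\alpha\text{-Hölder psh }u\}.$$
Such measures can be very singular. They include the equilibrium measures of endomorphisms of $\mathbb P^n$ and the volume measures of maximal totally real submanifolds.

For the Lebesgue measure, the corresponding number is the complex singularity exponent
$$c(\varphi,x):=\sup\{c>0:\ e^{-2c\varphi}\in L^1(V)\text{ near }x\}$$
studied by Demailly and Kollár [DK01]. Skoda [Sk72] showed that $e^{-2\varphi}$ is integrable near $x$ when the Lelong number satisfies $\nu(\varphi,x)<1$.

Dinh, Nguyên and Sibony [DNS10] proved that $c_\alpha(\varphi,x)>0$; see [DDGHKZ14, DN14] for related results on compact Kähler manifolds. Kaufmann [Ka17] then proved that $e^{-\varphi}$ is $\mu_u$-integrable near $x$ if
$$\nu(\varphi,x)<\frac{2\alpha}{\alpha+n(2-\alpha)}.$$
This constant tends to zero as $n\to\infty$, and to our knowledge the best constant was not known for $n\geq2$. An $\alpha$-Hölder integrability exponent is also the subject of the recent preprint [TY26], with which we have not been able to make a detailed comparison.

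In this paper we compute $c_\alpha$ for every psh function.

**Theorem 0.1.** *Let $u$ be an $\alpha$-Hölder continuous psh function in an open set $\Omega\subset\mathbb C^n$. If $\varphi$ is psh in $\Omega$ and $e^{-2\varphi}\in L^1_{loc}(V)$, then $e^{-\alpha\varphi}\in L^1_{loc}(\mu_u)$.*

*Moreover, for $K\Subset\Omega$, $0<a<\alpha$ and $A>0$, the integrals $\int_Ke^{-a\varphi}d\mu_u$ are uniformly bounded over all psh $\varphi\le0$ with $\int_\Omega e^{-2\varphi}dV\le A$.*

The exponent is optimal for each individual $\varphi$.

**Theorem 0.2.** *Let $\varphi$ be psh near $x$, and suppose that $e^{-2\varphi}$ is Lebesgue integrable in no neighborhood of $x$. For every $a>\alpha$ there is an $\alpha$-Hölder psh function $u$ such that $e^{-a\varphi}$ is $\mu_u$-integrable in no neighborhood of $x$.*

Applying both theorems to multiples of $\varphi$, we obtain
$$c_\alpha(\varphi,x)=\alpha\,c(\varphi,x).$$
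It follows that Kaufmann's constant can be replaced by $\alpha$, and by nothing larger (Corollary 3.2). We also determine the least possible Tian invariant of such measures (Corollary 3.3).

Lemma 2.1 is a version of an estimate of Charabati [Ch17]. He controls a singular measure by its growth on small balls, the Hausdorff–Riesz condition. He then compares a psh function with its average at a well-chosen scale, using the Poisson–Jensen formula. Sublevel sets of psh functions are thin and curved, so we work with holomorphic images of a polydisc. We prove a sharp growth condition on these sets by averaging at $n$ different scales, one for each of their widths.

Several other ingredients have earlier sources. Replacing $u$ by a convolution and integrating by parts is the technique of [DNS10, Ka17]. The reduction to holomorphic functions follows [De92, DK01]. Lemma 2.3 is an elementary relative of the cellular decompositions of [BN19], and the triangular form in Proposition 1.4 is in the spirit of [HP85].

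We leave open whether Theorem 0.2 always holds with $a=\alpha$.

## 1. Mass of analytic boxes

This section determines, up to logarithms, how much mass $\mu_u$ can put on a holomorphic image of a polydisc.

Let $B_R$ be the ball of radius $R$ about $0$, let $D$ be the unit polydisc, and put $\beta=dd^c|z|^2$. We work with the convex class
$$\mathcal H:=\{u\in PSH(\mathbb C^n):\ |u(z)-u(z')|\le|z-z'|^\alpha\text{ for all }z,z'\}.$$
This is no restriction in local questions. If $u$ is psh and $\alpha$-Hölder near $\overline B_3$, take $\max\{u,M(|z|^\alpha-(5/2)^\alpha)\}$ with $M$ large, and extend it by the second function outside $B_3$. The result equals $u$ on $B_2$ and is a multiple of an element of $\mathcal H$.

Let $v_\delta$ denote the convolution of $v$ with a fixed smooth radial probability kernel, rescaled to have support in $\overline B_\delta$. For $u\in\mathcal H$ we have
$$u_\delta\in\mathcal H,\qquad |u_\delta-u|\le\delta^\alpha,\qquad 0\le dd^cu_\delta\le C\delta^{\alpha-2}\beta. \tag{1.1}$$
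The Poisson–Jensen formula gives
$$v_\delta-v=K_\delta*\Delta v,\qquad K_\delta\ge0,\quad \operatorname{supp}K_\delta\subset\overline B_\delta,\quad \int K_\delta\,dV\le C\delta^2. \tag{1.2}$$

We also use the Chern–Levine–Nirenberg (CLN) inequalities [De12, Ch. III]. Let $v,u_1,\dots,u_n$ be psh in $U$, with $|u_j|\le1$. Then the masses on $K\Subset U$ of
$$|v|\,dd^cu_1\wedge\dots\wedge dd^cu_n\quad\text{and}\quad dd^cv\wedge dd^cu_2\wedge\dots\wedge dd^cu_n$$
are at most $C\|v\|_{L^1(U)}$. In particular, $\mu_u$ does not charge pluripolar sets.

**Definition 1.1.** A *box* is an injective holomorphic map $\Phi:2D\to\mathbb C^n$ with constant Jacobian determinant. We write $J=J(\Phi)$ for the modulus of this determinant, and $L=2+|\log J|$. Thus $V(\Phi(D))=\pi^nJ^2$.

**Example 1.2.** The map $w\mapsto rw$ is a box with $J=r^n$. In $\mathbb C^2$, the box $w\mapsto(w_1,w_1^2+rw_2)$ parametrizes a tube around a parabola and has $J=r$.

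In the rest of this section $\Phi(2D)\subset B_2$, and constants depend only on $n$ and $\alpha$. Let $\tau_1\ge\dots\ge\tau_n$ be the singular values of $d\Phi(w)$. Let $\ell_k(w)$ be the logarithm of the sum of the squared moduli of the $k\times k$ minors of $d\Phi(w)$, and put $\ell_0=0$. The functions $\ell_k$ are smooth and psh. On $\frac74D$ we have $\tau_1\le C$, and hence
$$e^{\ell_k}\asymp(\tau_1\cdots\tau_k)^2,\qquad |\ell_k|\le CL,\qquad \ell_n=2\log J. \tag{1.3}$$

**Proposition 1.3.** *For every $u\in\mathcal H$ we have $\mu_u(\Phi(D))\le CJ^\alpha L^{3n}$.*

*Proof.* Choose $C_1$ so that $\ell_k+C_1L\ge1$ on $\frac74D$, and set
$$\gamma:=dd^c\Big(|w|^2+\sum_{k=1}^n(\ell_k+C_1L)^2\Big)\ \ge\ \beta+\sum_{k=1}^n(dd^c\ell_k+d\ell_k\wedge d^c\ell_k).$$
The CLN inequality gives $\int_{\frac32D}\gamma^n\le CL^{2n}$.

Fix $(a_1,\dots,a_n)\in\mathbb Z^n$ and put $a_0=0$. For $0\le k\le n$ define
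$$U_k:=\Big\{w\in\big(1+\tfrac{n-k}{2n}\big)D:\ |\ell_j(w)-a_j|<n+1-k\text{ for all }j\Big\},$$
$$m_k:=\sup_{u\in\mathcal H}\int_{U_k}\big(dd^c(u\circ\Phi)\big)^k\wedge\gamma^{n-k}.$$
We claim that for $1\le k\le n$,
$$m_k\le C\delta^\alpha m_{k-1},\qquad\text{where }\delta:=e^{(a_k-a_{k-1})/2}. \tag{1.4}$$

Take a cut-off $0\le\chi\le1$ which equals $1$ on $U_k$ and has compact support in $U_{k-1}$. We choose it to be a function of $(w,\ell_1,\dots,\ell_n)$ whose first two derivatives in these variables are bounded by $C$. The chain rule and the Cauchy–Schwarz inequality give $-C\gamma\le dd^c\chi\le C\gamma$.

Put $f=u\circ\Phi$, $g=u_\delta\circ\Phi$ and $T=\sum_{j=0}^{k-1}(dd^cf)^j\wedge(dd^cg)^{k-1-j}$. Stokes' theorem yields
$$\int\chi\,(dd^cf)^k\wedge\gamma^{n-k}=\int\chi\,(dd^cg)^k\wedge\gamma^{n-k}+\int(f-g)\,dd^c\chi\wedge T\wedge\gamma^{n-k}.$$
We have $T\le(dd^c(f+g))^{k-1}$ and $(u+u_\delta)/2\in\mathcal H$. By (1.1), the last integral is therefore at most $C\delta^\alpha m_{k-1}$.

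For the other integral, let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $dd^cg$ with respect to $\gamma$. Since $dd^cg\le C\delta^{\alpha-2}\Phi^*\beta$ and $\gamma\ge\beta$, the min-max principle gives $\lambda_k\le C\delta^{\alpha-2}\tau_k^2$. On $U_{k-1}$ we have $\tau_k\asymp\delta$ by (1.3), so $\lambda_k\le C\delta^\alpha$ there. The $k$-th elementary symmetric function of the $\lambda_j$ is at most $C\lambda_k$ times the $(k-1)$-th. Hence
$$(dd^cg)^k\wedge\gamma^{n-k}\le C\delta^\alpha(dd^cg)^{k-1}\wedge\gamma^{n-k+1}\quad\text{on }U_{k-1},$$
and (1.4) follows.

Multiplying the inequalities (1.4), we get $m_n\le Ce^{\alpha a_n/2}L^{2n}$. If $U_n$ is nonempty, then $e^{a_n/2}\asymp J$. By (1.3), at most $CL^n$ of the sets $U_n$ are needed to cover $D$. Since $\mu_u(\Phi(D))=\int_D(dd^c(u\circ\Phi))^n$, the proof is complete. ∎

This bound is attained, up to logarithms, on every box.

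**Proposition 1.4.** *There is $u\in\mathcal H$ such that $\mu_u(\Phi(D))\ge cJ^\alpha L^{-2n}$.*

*Proof.* **Step 1: choice of a smaller ball.** Let $r=1/(8L)$ and $\rho=r/L$. By (1.2) and (1.3),
$$\int_{\frac12D}\big((\ell_k)_r-\ell_k\big)\,dV\le CLr^2\le C.$$
So there is $w_0\in\frac12D$ at which all the nonnegative numbers $(\ell_k)_r-\ell_k$ are at most $C$. The function $(\ell_k)_r$ dominates $\ell_k$ and has Lipschitz constant at most $CL/r$. It follows that $\ell_k\le\ell_k(w_0)+C$ on $B(w_0,\rho)$.

Put $\Psi(t)=\Phi(w_0+\rho t)$ on $B_1$. After a translation of the target and unitary changes of coordinates, we may assume that
$$\Psi(0)=0,\qquad d\Psi(0)=\operatorname{diag}(s_1,\dots,s_n),\qquad s_1\ge\dots\ge s_n>0.$$
Then $s_1\cdots s_n=\rho^nJ$, and on $B_1$
$$\text{every }k\times k\text{ minor of }d\Psi\text{ has modulus at most }Cs_1\cdots s_k. \tag{1.5}$$

**Step 2: triangular form.** Suppose that $0\le k<n$ and that, on a polydisc of radius $c$,
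$$\Psi_j(t)=s_jt_j+g_j(t_1,\dots,t_{j-1})\qquad\text{for }j\le k. \tag{1.6}$$
For $i,l>k$, the minor with rows $1,\dots,k,l$ and columns $1,\dots,k,i$ equals $s_1\cdots s_k\,\partial_i\Psi_l$. By (1.5),
$$|\partial_i\Psi_l|\le Cs_{k+1}\qquad(i,l>k). \tag{1.7}$$
Therefore the function
$$h(t):=s_{k+1}^{-1}\big(\Psi_{k+1}(t)-\Psi_{k+1}(t_1,\dots,t_k,0,\dots,0)\big)$$
is bounded by $C$, and it satisfies $h(0)=0$ and $dh(0)=dt_{k+1}$. By the Cauchy estimates and the inverse function theorem, we can use $h$ in place of $t_{k+1}$ on a smaller polydisc of uniform size. This change has bounded derivative and is tangent to the identity at $0$. So (1.5) persists, and (1.6) now holds for $k+1$.

After $n$ steps we rescale $t$ and the $s_j$ by a constant. We obtain a map $\Theta$ on $D$ which satisfies (1.6) for all $j$, with $\Theta(0)=0$, $\Theta(D)\subset\Phi(D)$ and $s_1\cdots s_n\ge cJL^{-2n}$. The argument for (1.7), applied to $\Theta$, gives $|\partial_i\Theta|\le Cs_i$.

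**Step 3: construction of the potential.** Define holomorphic functions $t_j(z)$ by solving $\Theta_j(t)=z_j$ successively, and put
$$R_k(z):=z-\Theta(t_1(z),\dots,t_k(z),0,\dots,0),$$
$$N_0:=\mathbb C^n,\qquad N_{k+1}:=\{z\in N_k:\ |R_k(z)|<s_{k+1}\}.$$
The $(k+1)$-th component of $R_k$ is $s_{k+1}t_{k+1}$. Thus $|t_{k+1}|<1$ on $N_{k+1}$, and $R_{k+1}$ is defined there. By induction $|\nabla t_j|\le C/s_j$. For $k\geq1$ this gives $|\nabla R_k|\le C$ and $|R_k|\le Cs_k$ on $N_k$.

Let $N_k'$ be the compact subset of $N_k$ on which $|R_{j-1}|\le\frac34s_j$ for all $j\le k$. Let $Z$ be the open subset of $N_n$ on which $|R_{j-1}|<\frac14s_j$ for all $j$. We construct psh functions $P_1,\dots,P_n$ on $\mathbb C^n$, with $\alpha$-Hölder constants at most $C$, such that
$$P_k\ge cs_k^\alpha\ \text{ outside }N_k',\qquad P_k=|R_{k-1}|^\alpha-(s_k/2)^\alpha\ \text{ on }Z. \tag{1.8}$$
Take $P_1=|z|^\alpha-(s_1/2)^\alpha$. Given $P_k$ and a large constant $M$, set
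$$P_{k+1}:=\begin{cases}\max\{MP_k,\ |R_k|^\alpha-(s_{k+1}/2)^\alpha\}&\text{in }N_k,\\ MP_k&\text{outside }N_k'.\end{cases}$$
The two definitions agree on $N_k\setminus N_k'$, because $|R_k|\le Cs_k$ there. So $P_{k+1}$ is psh. The lower bound in (1.8) follows from the two entries of the maximum. On $Z$ we have $MP_k\le-M(2^{-\alpha}-4^{-\alpha})s_k^\alpha\le-s_{k+1}^\alpha$, which gives the equality in (1.8).

The function $P_{k+1}-MP_k$ is $\alpha$-Hölder with constant $C$ on each segment contained in $N_k$, and it vanishes outside $N_k'$. If a segment leaves $N_k$, we compare each endpoint lying in $N_k'$ with a point of the segment in $N_k\setminus N_k'$, reached without leaving $N_k$. This proves the global Hölder bound.

Now $u:=c\sum_kP_k$ belongs to $\mathcal H$ for small $c$. The function $|\zeta|^\alpha-cs^{\alpha-2}|\zeta|^2$ is psh on $\{|\zeta|<s\}$, so
$$dd^cu\ge c\sum_ks_k^\alpha\,dd^c|t_k|^2\quad\text{on }Z.$$
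Since $|\partial_i\Theta|\le Cs_i$, the set $Z$ contains $\Theta(c'D)$ for a small constant $c'$. We conclude that
$$\mu_u(\Phi(D))\ge\mu_u(\Theta(c'D))\ge c(s_1\cdots s_n)^\alpha\ge cJ^\alpha L^{-2n}.\qquad∎$$

## 2. Preliminaries

We collect here the tools needed to cover sublevel sets by few boxes, and to discard the part which is not covered. The first is a version of the averaging estimate of [Ch17, Section 3] for the measures $\mu_u$.

**Lemma 2.1.** *Let $v_1,v_2$ be psh in $B_2$, with $L^1$-norms at most $M$, and suppose that $g=v_1-v_2$ vanishes outside $B_{3/2}$. For $u\in\mathcal H$ and $0<\delta\le1/16$ we have*
$$\Big|\int(g_\delta-g)\,d\mu_u\Big|\le CM\delta^\alpha .$$

*Proof.* We may assume that $u(0)=0$. By convolution and monotone convergence, we may also assume that the $v_i$ are smooth. All integrals below are taken over $B_{7/4}$.

Put $v=v_1+v_2$ and $T=\sum_{j=0}^{n-1}(dd^cu)^j\wedge(dd^cu_\delta)^{n-1-j}$. Then
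$$\int(g_\delta-g)\,d\mu_u=\int(g_\delta-g)(dd^cu_\delta)^n+\int(u-u_\delta)\,dd^c(g_\delta-g)\wedge T.$$
Since $\pm dd^c(g_\delta-g)\le dd^c(v+v_\delta)$, the last term is $O(M\delta^\alpha)$ by (1.1) and the CLN inequality.

By (1.2) we have $|g_\delta-g|\le\Delta\tilde v$, where $\tilde v=K_\delta*v$ is psh and $\|\tilde v\|_{L^1(B_{15/8})}\le CM\delta^2$. Diagonalizing $dd^cu_\delta$ at a point and using (1.1), we find
$$\Delta\tilde v\,(dd^cu_\delta)^n\le C\delta^{\alpha-2}\,dd^c\tilde v\wedge(dd^cu_\delta)^{n-1}.$$
A second application of the CLN inequality finishes the proof. ∎

Put $\theta:=\alpha/(2n+\alpha)$. The next lemma transfers smallness from $V$ to $\mu_u$. Its exponent is far from the one we want, but it does not depend on the functions involved.

**Lemma 2.2.** *Let $\psi_1,\psi_2$ be psh in $B_2$, with $L^1$-norms at most $M$. For $u\in\mathcal H$ and $t\ge0$,*
$$\mu_u\big(\{\psi_1>\psi_2+t+1\}\cap\overline B_1\big)\le C(1+M+t)\,V\big(\{\psi_1>\psi_2+t\}\cap B_2\big)^\theta .$$

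*Proof.* Denote the volume on the right by $W$. Consider
$$g_0=1+\max(\psi_1,\psi_2+t)-\max(\psi_1,\psi_2+t+1),\qquad h=\max(\tfrac94,|z|^2)-|z|^2,$$
and let $g=\min(g_0,h)$. The identity $\min(a-b,c-d)=a+c-\max(b+c,a+d)$ shows that $g$ is a difference of psh functions with $L^1$-norms at most $C(1+M+t)$.

Off a pluripolar set, we have $0\le g\le1$, and $g=1$ on the set to be estimated. Also $g=0$ outside $\{\psi_1>\psi_2+t\}\cap B_{3/2}$, so $g_\delta\le C\delta^{-2n}W$. Lemma 2.1 gives
$$\int g\,d\mu_u\le C\delta^{-2n}W+C(1+M+t)\delta^\alpha .$$
Take $\delta=\min\{1/16,W^{1/(2n+\alpha)}\}$, or let $\delta\to0$ if $W=0$. ∎

Let $R$ be a polynomial of degree at most $d$, normalized by $\sup_{B_2}|R|=1$. The Remez inequality [BG73] gives $V(\{|R|\le s\}\cap B_2)\le Cs^{1/d}$, and in particular bounds $\log|R|$ in $L^1(B_2)$. For $r<1/2$, let $E$ be the set of points of $\overline B_1$ within distance $r$ of $\{R=0\}$. Then $|R|\le Cr$ on $E$. Lemma 2.2, applied to $\psi_1=0$ and $\psi_2=\log|R|$, yields
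$$V(E)+\mu_u(E)\le C(n,\alpha,d)\,r^{\theta/(2d)}\qquad(u\in\mathcal H). \tag{2.1}$$

**Lemma 2.3.** *Let $Q\ne0$ be a polynomial of degree at most $d$, let $0<r<1/2$, and put $\Lambda=2+\log(1/r)$. There are a polynomial $R\neq0$ of degree at most $C$, and at most $C\Lambda^C$ boxes $\Phi$, with the following properties:*

1. *$\Phi(2D)\subset3D\setminus\{Q=0\}$ for each box;*
2. *the sets $\Phi(D)$ cover all points of $\overline D$ at distance at least $r$ from $\{R=0\}$.*

*The constant $C$ depends only on $n$ and $d$.*

*Proof.* We use Landau's inequality [He79]: a holomorphic function $g$ on the unit disc which omits $0$ and $1$ satisfies
$$|g'(0)|\le C|g(0)|\big(1+\big|\log|g(0)|\big|\big).$$

We argue by induction on $n$, the case $n=0$ being trivial. Write $z=(z',z_n)$, and let $D'$ be the unit polydisc of $\mathbb C^{n-1}$. Replace $Q$ by the product of the distinct irreducible factors of $(z_n^2-16)Q$. Let $Q'(z')\ne0$ be the product of its leading coefficient and its discriminant with respect to $z_n$. The induction hypothesis for $Q'$ provides a polynomial $R'$ and boxes $\Phi'$. We set $R=QR'$.

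Let $z\in\overline D$ be at distance at least $r$ from $\{R=0\}$. Then $z'=\Phi'(w')$ for one of these boxes and some $w'\in D'$. Over $2D'$, the roots of $Q(\Phi'(\cdot),\zeta)$ are holomorphic functions $a_1,\dots,a_p$, no two of which agree at any point. The constants $\pm4$ are among them.

Choose a root $a=a_i$ for which $|z_n-a(w')|$ is least. This distance lies in $[r,5]$. Let $\rho$ be the power of $2$ such that $\rho\le|z_n-a(w')|<2\rho$.

Either $a$ is constant, or it omits $\pm4$. Since $|a(w')|\le6$, Landau's inequality gives $|\nabla a|\le C$ and $|a-a(w')|\le1/4$ on $w'+cD'$. Choose $e\in\{4,-4\}$ with $|a(w')-e|\ge4$. For $j\ne i$, put $h_j=a_j-a$. The function $h_j/(e-a)$ either equals $1$ identically or omits $0$ and $1$. A second use of Landau's inequality shows that
$$|\nabla h_j|\le C\Lambda\rho\quad\text{at every point of }w'+cD'\text{ where }|h_j|\le4\rho. \tag{2.2}$$
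This also holds for $h_i=0$.

Let $\kappa=c'/\Lambda$, with $c'$ small. From a fixed set of at most $C\kappa^{2-2n}$ points of $\overline{D'}$, choose $w_0$ with $w'\in w_0+\kappa D'$. Choose $b\in\frac\rho{10}\mathbb Z[\sqrt{-1}]$ with $|z_n-a(w')-b|<\rho/10$. Define
$$\Phi(v',v_n):=\Big(\Phi'(w_0+\kappa v'),\ a(w_0+\kappa v')+b+\frac{\rho}{10}v_n\Big).$$
This is a box, and $z\in\Phi(D)$. Since $\rho\le4$, we also have $\Phi(2D)\subset3D$.

Suppose that $Q$ vanishes at $\Phi(v',v_n)$ for some $(v',v_n)\in2D$. Then $h_j(w'')=b+\rho v_n/10$ for some $j$, where $w''=w_0+\kappa v'$. In particular $|h_j(w'')|<3\rho$. Applying (2.2) along the segment from $w''$ to $w'$, we get $|h_j(w')-h_j(w'')|\le\rho/4$. Hence
$$|z_n-a_j(w')|\le\frac\rho{10}+\frac\rho5+\frac\rho4<\rho,$$
which contradicts the choice of $a$.

Finally, for each $\Phi'$ there are at most $C\Lambda^{2n-1}$ choices of $(w_0,i,\rho,b)$. ∎

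**Proposition 2.4.** *Let $F:B_2\to\ell^2$ be holomorphic with $|F|\le1$, and let $\eta>0$. For $0<\varepsilon\le\varepsilon_0(n,\alpha,\eta)$, the set $\{|F|\le\varepsilon\}\cap\overline B_1$ is covered by a set $E$ and at most $\varepsilon^{-\eta}$ sets $\Phi(D)$, where*

1. *each $\Phi$ is a box with $\Phi(2D)\subset B_2$, and $|F|\le C(n,\eta)\varepsilon$ on $\Phi(D)$;*
2. *$V(E)+\mu_u(E)\le\varepsilon$ for every $u\in\mathcal H$.*

*Proof.* Put $s=\varepsilon^{\eta/(4n)}$. Cover $\overline B_1$ by at most $C\varepsilon^{-\eta/2}$ polydiscs $z_0+s\overline D$ with $z_0\in\overline B_1$. Fix an integer $d\ge4n/\eta$. For small $\varepsilon$, the Taylor polynomial $P$ of $F$ at $z_0$, of degree $d$, satisfies $|F-P|\le\varepsilon$ on $z_0+3sD$. It takes values in a subspace of dimension at most $C(n,d)$. Let $P_j$ be its nonzero components in an orthonormal basis of that subspace.

Apply Lemma 2.3 to $\prod_jP_j$ in the variable $(z-z_0)/s$, with $r=\varepsilon^N$. Let $E$ be the union, over all the polydiscs, of the uncovered points of $\overline B_1$. By (2.1), property (2) holds if $N=N(n,\alpha,\eta)$ is large.

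Subdivide each box into at most $C\kappa^{-2n}$ boxes $w\mapsto\Phi(w_0+\kappa w)$, where $w_0\in\overline D$ and $\kappa=c/\log(1/\varepsilon)$. Keep only those for which the image of $D$ meets $\{|F|\le\varepsilon\}$.

The function $\log(3/|P_j\circ\Phi|)$ is positive and harmonic on $2D$. For a retained box, it is at least $\log(3/(2\varepsilon))$ at some point of $w_0+\kappa D$. By Harnack's inequality it is at least
$$(1-C\kappa)\log\frac3{2\varepsilon}\ge\log\frac3{2\varepsilon}-1$$
on all of $w_0+\kappa D$. This proves (1). The total number of boxes is at most $C\varepsilon^{-\eta/2}(\log(1/\varepsilon))^C\le\varepsilon^{-\eta}$. ∎

The last ingredient is Demailly's approximation, with a uniform bound for the error.

**Lemma 2.5.** *Let $\varphi\le0$ be psh in $B_4$, with $\int_{B_4}e^{-b\varphi}dV\le A$ for some $b>0$. For every integer $m\ge1$ there is a holomorphic map $F:B_3\to\ell^2$ such that*
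$$c_ne^{m\varphi}\le|F|\le1,\qquad\int_{B_2}|F|e^{-m\varphi}dV\le C(n,m,b,A).$$

*Proof.* Let $H$ be the Hilbert space of holomorphic functions on $B_4$ with $\int|f|^2e^{-2m\varphi}dV<\infty$. Let $H_k$ be the subspace of functions vanishing to order at least $k$ at $0$. Form an orthonormal basis $(f_j)$ of $H$ from bases of the spaces $H_k\ominus H_{k+1}$, which have dimension at most $C(k+1)^{n-1}$. Put $F=(f_j)$.

The number $|F(z)|$ is the norm of evaluation at $z$. It is at most $C_n$ on $B_3$, by the mean value inequality. It is at least $c_ne^{m\varphi(z)}$, by the Ohsawa–Takegoshi theorem applied to a point [De92, Section 3].

A unit vector $f\in H_k$ satisfies $|f|\le C(2/3)^k$ on $B_2$, by the Schwarz lemma. The set $\{e^{-m\varphi}>(3/2)^{k/2}\}$ has volume at most $A(2/3)^{bk/(2m)}$. We use the Cauchy–Schwarz inequality on this set and the pointwise bound on its complement, and obtain
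$$\int_{B_2}|f|e^{-m\varphi}dV\le C(2/3)^{k/2}+A^{1/2}(2/3)^{bk/(4m)}.$$
These bounds are summable over the basis, and $|F|\le\sum_j|f_j|$. It remains to divide $F$ by $C_n$. ∎

## 3. Proofs of main results

Both theorems follow from one description of the sublevel sets.

**Theorem 3.1.** *Let $\varphi\le0$ be psh in $B_4$, with $\int_{B_4}e^{-b\varphi}dV\le A$, and let $0<\eta<1/2$. There are constants $C$ and $t_0$, depending only on $n,\alpha,b,A,\eta$, with the following property. For $t\ge t_0$, the set $\{\varphi<-t\}\cap\overline B_1$ is covered by a set $E_t$ and at most $e^{\eta t}$ sets $\Phi(D)$, where*

1. *each $\Phi$ is a box with $\Phi(2D)\subset B_2$, and $\varphi\le-(1-\eta)t+C$ on $\Phi(D)$;*
2. *$V(E_t)+\mu_u(E_t)\le Cte^{-3t}$ for every $u\in\mathcal H$.*

*Proof.* Choose $m$ with $\theta\eta m\ge3$, and let $F$ be given by Lemma 2.5. Put $\varepsilon=e^{-(1-\eta)mt}$, so that $\varepsilon\le e^{-3t}$. We have
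$$\{\varphi<-t\}\subset\{|F|\le\varepsilon\}\cup G_t,\qquad G_t:=\{\log|F|>m\varphi+\eta mt\}.$$

By Lemma 2.5 and Chebyshev's inequality,
$$V\big(\{\log|F|>m\varphi+s\}\cap B_2\big)\le Ce^{-s}\quad\text{for all }s.$$
The functions $m\varphi$ and $\log|F|$ have $L^1(B_2)$-norms at most $C$. Lemma 2.2 therefore shows that $G_t\cap\overline B_1$ has measure at most $Cte^{-3t}$, both for $V$ and for $\mu_u$.

Now apply Proposition 2.4 to $F$, with $\eta/m$ in place of $\eta$. It produces at most $\varepsilon^{-\eta/m}\le e^{\eta t}$ boxes and an exceptional set $E$ of measure at most $e^{-3t}$. On each $\Phi(D)$ we have $c_ne^{m\varphi}\le|F|\le C\varepsilon$, which is (1). Take $E_t=E\cup(G_t\cap\overline B_1)$. ∎

**Proof of Theorem 0.1.** We begin with the uniform statement. By a finite covering, a rescaling and the extension described in Section 1, we may assume that $\Omega=B_4$, $K=\overline B_1$ and $u\in\mathcal H$.

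Apply Theorem 3.1 with $b=2$ and $\eta<\alpha/2$. Each box satisfies
$$\pi^nJ^2=V(\Phi(D))\le V\big(\{\varphi\le-(1-\eta)t+C\}\big)\le Ce^{-2(1-\eta)t}.$$
Proposition 1.3 gives
$$\mu_u(\Phi(D))\le C_\eta J^{\alpha-\eta}\le Ce^{-(\alpha-\eta)(1-\eta)t}.$$
Summing over the boxes, we find for $t\ge t_0$ that
$$\mu_u\big(\{\varphi<-t\}\cap\overline B_1\big)\le Ce^{-[(\alpha-\eta)(1-\eta)-\eta]t}+Cte^{-3t}.$$
For small $\eta$ the number in brackets exceeds $a$. Integration in $t$ gives the uniform bound.

For the first statement we use the openness theorem [Be13, GZ15]: if $e^{-2\varphi}$ is integrable near a point, then so is $e^{-2p\varphi}$ for some $p>1$. It suffices to apply the uniform statement near that point to $p\varphi$ minus a constant, with $a=\alpha/p$. ∎

**Proof of Theorem 0.2.** We may assume that $x=0$. We claim that for every small $r>0$,
$$\sup_{u\in\mathcal H}\int_{B_{2r}}e^{-a\varphi}d\mu_u=+\infty. \tag{3.1}$$
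After rescaling and subtracting a constant, we may suppose that $r=1$ and that $\varphi\le0$ is psh near $\overline B_4$. By Skoda's theorem, $e^{-b\varphi}$ is integrable on $B_4$ for some $b>0$.

Choose $\eta<1/2$ such that $a(1-\eta)>\alpha(1+\eta)$. Since $e^{-2\varphi}$ is not integrable on $B_1$, there are arbitrarily large $t$ for which
$$V\big(\{\varphi<-t\}\cap B_1\big)\ge e^{-(2+\eta)t}.$$
For such $t$, one of the boxes in Theorem 3.1 has $J\ge ce^{-(1+\eta)t}$, and hence $L\le Ct$. Proposition 1.4 provides $u\in\mathcal H$ with
$$\int_{\Phi(D)}e^{-a\varphi}d\mu_u\ge c\,t^{-2n}e^{[a(1-\eta)-\alpha(1+\eta)]t}.$$
This proves (3.1).

For each large $j$, choose $u_j\in\mathcal H$ such that $u_j(0)=0$ and
$$\int_{B_{1/j}}e^{-a\varphi}d\mu_{u_j}\ge j\,2^{nj}.$$
Then $u=\sum_j2^{-j}u_j$ belongs to $\mathcal H$, and $\mu_u\ge2^{-nj}\mu_{u_j}$ for each $j$. So $e^{-a\varphi}$ has infinite $\mu_u$-integral over every neighborhood of $0$. ∎

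We end with three applications. The first is the sharp form of Kaufmann's theorem.

**Corollary 3.2.** *Let $u$ be $\alpha$-Hölder and psh near $x$. If $\varphi$ is psh and $\nu(\varphi,x)<\alpha$, then $e^{-\varphi}$ is $\mu_u$-integrable near $x$. In every dimension this can fail when $\nu(\varphi,x)=\alpha$.*

*Proof.* Skoda's theorem allows us to apply Theorem 0.1 to $\varphi/\alpha$. For the second assertion take $\varphi=\alpha\log|z_1|$ and $u=|z_1|^\alpha+\sum_{j\ge2}|z_j|^2$. Then $e^{-\varphi}\mu_u=c|z_1|^{-2}V$, which has infinite mass near $0$. ∎

Let $(X,\omega)$ be a compact Kähler manifold and let $\mu$ be a finite measure on $X$. The Tian invariant $\mathsf T(\mu)$ is the supremum of those $a$ for which $\int_Xe^{-a\varphi}d\mu$ is bounded over all $\omega$-psh $\varphi$ with $\sup_X\varphi=0$.

**Corollary 3.3.** *As $u$ ranges over the $\alpha$-Hölder $\omega$-psh functions,*
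$$\inf_u\ \mathsf T\big((\omega+dd^cu)^n\big)=\frac\alpha2\,\mathsf T(\omega^n).$$

*Proof.* Let $b<\mathsf T(\omega^n)$. In finitely many charts, apply the uniform part of Theorem 0.1 to $\frac b2(\varphi+\rho)$, where $\rho\le0$ is a bounded local potential of $\omega$. This proves the inequality $\ge$.

Let $b>\mathsf T(\omega^n)$. We use the semicontinuity theorem of [DK01]: if psh functions $\varphi_j$ converge to $\varphi$ in $L^1_{loc}$ and $c<c(\varphi,x)$, then $e^{-2c\varphi_j}\to e^{-2c\varphi}$ in $L^1$ near $x$. The normalized $\omega$-psh functions form a compact set. Hence, for one of them, $e^{-b\varphi}$ is integrable in no neighborhood of some point $x$.

For $a>\alpha$, Theorem 0.2 gives a local potential $u$ such that $e^{-ab\varphi/2}$ is not $\mu_u$-integrable near $x$. In a coordinate ball centered at $x$, choose $M,M'$ so that $\max\{u,M|z|^2-M'\}$ equals $u$ near $x$ and is smooth near the boundary. Multiply this function by a cut-off and by a small constant. We obtain an $\alpha$-Hölder $\omega$-psh function whose Monge–Ampère measure dominates a positive multiple of $\mu_u$ near $x$. Its Tian invariant is at most $ab/2$. ∎

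**Example 3.4.** Let $S\subset\Omega$ be a generic real submanifold of class $\mathcal C^2$, for instance a real hypersurface or a totally real submanifold of dimension $n$. If $\varphi$ is psh and $e^{-2\varphi}\in L^1_{loc}(V)$, then $e^{-\varphi}$ is locally integrable for the volume measure $\sigma$ of $S$.

Indeed, locally $S=\{r_1=\dots=r_d=0\}$ with $\partial r_1\wedge\dots\wedge\partial r_d\ne0$. Put $\chi_\varepsilon(s)=\sqrt{s^2+\varepsilon^2}$. For large $M$, the functions $u^\varepsilon=\sum_j\chi_\varepsilon(r_j)+M|z|^2$ are psh and satisfy
$$(dd^cu^\varepsilon)^n\ge c\prod_j\chi_\varepsilon''(r_j)\,V.$$
They converge uniformly to a Lipschitz psh function $u$, so $\mu_u\ge c\,\sigma$. Theorem 0.1 now applies with $\alpha=1$. The function $\varphi=c\log|z_1|$ and the submanifold $S=\mathbb R^n$ show that the exponent is optimal.
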